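\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
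\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}

\title[Swan's theorem for $p$-adic Lie groups]{Swan's theorem for Iwasawa algebras\\ of arbitrary compact $p$-adic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nickel proved that projective modules over the Iwasawa algebra of $H\rtimes\Z_p$, with $H$ finite, localized at a prime of height $1$, are determined by their base change to the total ring of fractions. We give a necessary and sufficient condition for this to hold for an arbitrary compact $p$-adic Lie group and a localizable prime of arbitrary height. The only obstruction is tame inertia, and we classify the groups for which it never occurs. We also show that projective modules are always determined by inverting $p$, and we give applications to local and global fields.
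\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a compact $p$-adic Lie group $G$ with Lie algebra $\fg$. Write $\Lambda(G)$ for its Iwasawa algebra and $\cQ(G)$ for the total ring of fractions of $\Lambda(G)$. We say that \emph{Swan's theorem holds} for an intermediate ring $A$ if any two finitely generated projective $A$-modules that become isomorphic over $\cQ(G)$ are isomorphic. For finite $G$ and $A=\Z_p[G]$ this is a result of Swan \cite{Swan}. Nickel \cite[Corollary 2.12]{Nickel} proved it when $G=H\rtimes\Z_p$ with $H$ finite and $A$ is the localization at a height $1$ prime of $\Lambda(\Gamma_0)$, where $\Gamma_0\simeq\Z_p$ is open and central. He deduced the structure of several Iwasawa modules at such primes.

For general $G$ we replace $\Gamma_0$ by an open normal uniform subgroup $U$. We consider every prime ideal $\fp$ of $\Lambda(U)$ for which the localization $\Lambda_\fp(G)$ exists (see \S\ref{subsec:loc}). These rings include Nickel's, $\Lambda(G)$ itself, and the localization at the canonical Ore set of \cite{CFKSV}.

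A small example shows what can go wrong. Let $G=U\rtimes\langle s\rangle$, where $U\simeq\Z_p$ is generated by $\gamma$ and the involution $s$ inverts $\gamma$. Take $\fp=(\gamma-1)$. The idempotents $(1\pm s)/2$ are conjugate under $\gamma-\gamma^{-1}\in\cQ(G)^\times$, but the projective modules they generate differ modulo $\fp$. The reason is that $s$ acts trivially on $\Lambda(U)/\fp$ but not on $U$.

We show that this is the only obstruction. Let $\Delta$ be the largest finite normal subgroup of $G$ and put $\fp^\dagger:=\{u\in U\mid u-1\in\fp\}$. We call $g\in G$ a \emph{tame inertia element} of $\fp$ if it has finite order, prime to $p$ in case $p\in\fp$, and
\[
(\Ad(g)-1)\fg\subseteq\Lie(\fp^\dagger).
\]
Our results are as follows.
\begin{enumerate}
\item Swan's theorem holds for $\Lambda_\fp(G)$ if all tame inertia elements of $\fp$ lie in $\Delta$. The converse is true when $U/\fp^\dagger$ is torsionfree, which is automatic if $p\in\fp$ (Theorem \ref{thm:inertia}).
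\item Without any hypothesis on $\fp$, it holds if and only if certain characters attached to the maximal ideals vanish outside $\Delta$. Even when it fails, projective modules are determined by inverting $p$ (Theorem \ref{thm:general}).
\item It holds for all localizable $\fp$ if and only if $G/\Delta$ is a pro-$p$-group and no torsion element outside $\Delta$ acts trivially on $\fg$ modulo its largest nilpotent ideal (Corollary \ref{cor:all}).
\end{enumerate}
All torsion elements of $H\rtimes\Z_p$ lie in $\Delta=H$, so each of these statements contains Nickel's theorem. Corollaries \ref{cor:ore} and \ref{cor:height} give explicit answers for canonical Ore sets and for primes of codimension $1$.

Nickel's proof uses a Cartan--Brauer square over a central discrete valuation ring, which is not available here. We keep his idea of using the theorem of Ardakov and Wadsley \cite{AWcartan} on Cartan maps. We combine it with an induction argument in the spirit of Moody's theorem \cite{Moody}, which has been used for a related purpose for polycyclic-by-finite groups \cite[\S5]{LPS}. We are then led to automorphisms of $U$ that become inner on the ring of fractions of $\Lambda(U)/\fp$. These were studied by Ardakov and Brown \cite[\S2.1]{AB} for $\fp=(p)$, and by Woods \cite{Woods} for virtually nilpotent groups in characteristic $p$. We treat all groups and both characteristics. The counterpart of Corollary \ref{cor:ore} for the unlocalized ring $\F_p[[G]]$ is due to Ardakov and Wadsley \cite{AWdim}.

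In \S\ref{sec:K} we attach a character to each prime ideal and express ranks of projective modules through it. In \S\ref{sec:support} we find where these characters can be non-zero. The main theorems are proved in \S\ref{sec:swan}, and \S\ref{sec:arith} treats local and global fields.

\subsection*{Notation and conventions}
Let $F/\Q_p$ be a finite extension with ring of integers $\cO$, uniformizer $\pi$ and residue field $k$. We put $\Lambda(G)=\cO[[G]]$ and abbreviate $\Lambda=\Lambda(G)$, $\cQ=\cQ(G)$ and $R=\Lambda(U)$. Modules are left modules by default. If $E$ is a semiprime noetherian ring, $Q(E)$ is its ring of fractions. Recall that $\Delta$ consists of the torsion elements $g$ with $\Ad(g)=1$. We use \cite{DDMS} for uniform groups and \cite{MR} for noetherian rings.

\section{Grothendieck groups}\label{sec:K}

\subsection{Localizations}\label{subsec:loc}
The ring $R$ is an Auslander regular noetherian domain \cite{Venjakob}, and $\Lambda=R\ast(G/U)$ is a crossed product. A \emph{localization} of $\Lambda$ is a ring $T^{-1}\Lambda\subseteq\cQ$, where $T$ is a left and right Ore set of regular elements.

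Let $\fp$ be a prime of $R$ and let $\fa$ be the intersection of its $G$-conjugates. Put
\[
S:=Q(R/\fa),\qquad \Sigma:=S\ast(G/U).
\]
These are artinian algebras over $\kappa$, where $\kappa:=k$ if $p\in\fp$ and $\kappa:=F$ otherwise. A prime $\fP$ of $\Lambda$ \emph{lies above} $\fp$ if $\fP\cap R=\fa$. Every $\fP$ lies above some $\fp$. The rings $B_\fP:=Q(\Lambda/\fP)$ with $\fP$ above $\fp$ are the simple quotients of $\Sigma$, and each contains $S$ (see \cite[\S\S14, 16]{Passman}).

We call $\fp$ \emph{localizable} if the set $T$ of elements of $R$ that are regular modulo $\fa$ is a left and right Ore set. Then $R_\fp:=T^{-1}R$ is semilocal, with quotient $S$ by its radical. Hence $\Lambda_\fp(G):=T^{-1}\Lambda=R_\fp\ast(G/U)$ is semilocal, and its simple quotients are the $B_\fP$ with $\fP$ above $\fp$.

If $\fn$ is an ideal of $\fg$, then $N=\{u\in U\mid\log u\in\fn\}$ is normal in $U$ and $U/N$ is uniform. Suppose that $\fn$ is $G$-stable. Then the kernel of $R\to k[[U/N]]$ is localizable \cite[Theorem H]{AB}. If $\fn$ is also nilpotent, the kernel of $R\to\Lambda(U/N)$ is localizable as well \cite{Ardakov}. These results are stated for $\cO=\Z_p$. They extend because the local rings in question remain local after tensoring with $\cO$.

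\subsection{Characters of prime ideals}
Let $B$ be a simple artinian $\kappa$-algebra. For a finitely generated $B$-module $M$ put $\rk M:=\mathrm{length}(M)/\mathrm{length}(B)$. Suppose that $g\in B$ satisfies $g^m=1$ with $m\in\kappa^\times$. Let $\kappa'=\kappa(\mu_m)$ and $B'=\kappa'\otimes_\kappa B$. We identify $\mu_m$ with a subgroup of $\overline F^\times$, by Teichm\"uller lifts if $\kappa=k$. For an idempotent $e\in B'$ put $\rho(e):=\rk(B'e)/[\kappa':\kappa]$, and define
\[
\tr_B(g):=\sum_{\zeta\in\mu_m}\rho(e_\zeta)\zeta,\qquad
e_\zeta:=\frac1m\sum_{i=0}^{m-1}\zeta^{-i}g^i\in B'.
\]
This is independent of $m$. It is invariant under homomorphisms of simple artinian $\kappa$-algebras, since these preserve $\rk$. If $1=\sum\epsilon_j$ with non-zero orthogonal idempotents $\epsilon_j\in B$ commuting with $g$, then
\begin{equation}\label{eqn:additive}
\tr_B(g)=\sum_j\rk(B\epsilon_j)\tr_{\epsilon_jB\epsilon_j}(g\epsilon_j).
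\end{equation}

For a prime $\fP$ of $\Lambda$ we put $\chi_\fP(g):=\tr_{B_\fP}(g)$ if $g\in G$ has finite order invertible in $\kappa$, and $\chi_\fP(g):=0$ otherwise. This is a class function on $G$. We call $\fP$ \emph{balanced} if $\chi_\fP$ vanishes outside $\Delta$.

Let $C=\langle g\rangle$ have order $m\in\kappa^\times$. Then $\chi_\fP(g^j)=\sum_\zeta\rho(e_\zeta)\zeta^j$, and $\rho(e_\zeta)$ depends only on the Galois orbit of $\zeta$. So $\chi_\fP|_C$ is a rational combination of characters of $F[C]$-modules. For an $\cO[C]$-lattice $V$ with character $\psi_V$, decomposing $\kappa'\otimes V$ into eigenlines gives
\begin{equation}\label{eqn:rank}
\rk(B_\fP\otimes_{\cO[C]}V)=\frac1{|C|}\sum_{h\in C}\chi_\fP(h^{-1})\psi_V(h).
\end{equation}

\subsection{The Cartan map}
The Cartan map $c:K_0(\Sigma)\to G_0(\Sigma)$ becomes bijective after tensoring with $\Q$. Indeed, Ardakov and Wadsley \cite{AWcartan} prove this for every crossed product of a regular noetherian algebra over a field by a finite group.

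\begin{lemma}\label{lem:block}
Let $T^{-1}\Lambda$ be a localization. Then $\Sigma=\Sigma_1\times\Sigma_2$, where $T$ maps into $\Sigma_1^\times$ and some $t\in T$ maps to zero in $\Sigma_2$.
\end{lemma}

\begin{proof}
Ore sets in noetherian rings are denominator sets. So the left and the right $T$-torsion of $\bar\Lambda:=\Lambda/\fa\Lambda$ are the same ideal $I$, and $T$ is regular modulo $I$. By finite generation, $tI=It'=0$ for some $t,t'\in T$. As $\Sigma$ is an Ore localization of $\bar\Lambda$, the set $J:=I\Sigma=\Sigma I$ is an ideal, and $T$ is regular in $\Sigma/J$. Thus $T$ is invertible in this artinian ring. Write $1=at+e=t'a'+e'$ with $e,e'\in J$. Then $e$ is a left and $e'$ a right identity of $J$. So $e=e'$ is a central idempotent, and we take $\Sigma_2=J$.
\end{proof}

\begin{prop}\label{prop:rank}
For each prime $\fP$ of $\Lambda$ there is a homomorphism $r_\fP:G_0(\Lambda)\to\Q$ with the following properties.
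\begin{enumerate}
\item If $T^{-1}\Lambda$ is a localization with $T\cap\fP=\emptyset$ and $T^{-1}M$ is projective over it, then $r_\fP(M)=\rk(B_\fP\otimes_\Lambda M)$.
\item The map $r_\fP$ factors through $G_0(\Lambda[1/p])$.
\item For every finite cyclic $C\leq G$ and every $\cO[C]$-lattice $V$, the number $r_\fP(\Ind_C^GV)$ is the right hand side of \eqref{eqn:rank}.
\end{enumerate}
\end{prop}

\begin{proof}
The modules $\Tor_i^\Lambda(\Sigma,M)=\Tor_i^R(S,M)$ vanish for large $i$. Put
\[
\theta(M):=\sum_i(-1)^i[\Tor_i^\Lambda(\Sigma,M)]\in G_0(\Sigma),\qquad
r_\fP(M):=\rk\bigl(B_\fP\otimes_\Sigma c^{-1}\theta(M)\bigr).
\]
In (1), the ring $B_\fP$ is a quotient of the factor $\Sigma_1$ in Lemma \ref{lem:block}. The module $\Tor_i^\Lambda(\Sigma_1,M)=\Tor_i^{T^{-1}\Lambda}(\Sigma_1,T^{-1}M)$ is zero for $i>0$ and projective for $i=0$. This proves (1).

Part (2) is clear if $p\notin\fP$. Otherwise $\Sigma$ has finite flat dimension over $\Omega:=k[[G]]$. So $\theta$ factors through the map $G_0(\Lambda)\to G_0(\Omega)$ given by $[M]\mapsto[M/\pi M]-[M[\pi]]$, which vanishes on modules killed by $\pi$.

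If $|C|\in\kappa^\times$, then (3) follows from \eqref{eqn:rank} and from (1) applied to $\Lambda[1/|C|]$. Otherwise $p\in\fP$, and we let $C'$ be the prime-to-$p$ part of $C$. By the factorization above, $\theta(\Ind_C^GV)$ depends only on $[V/\pi V]\in G_0(k[C])$, that is, on $\psi_V|_{C'}$. Therefore $[C:C']\,r_\fP(\Ind_C^GV)=r_\fP(\Ind_{C'}^GV)$, and (3) follows.
\end{proof}

\subsection{Induction from finite subgroups}
Let $H$ be a compact $p$-adic Lie group. It has finitely many conjugacy classes of finite subgroups \cite[Theorem 4.23]{DDMS}. By a theorem of Henn \cite{Henn}, the restriction map from $H^*(H,\F_p)$ to the limit of the $H^*(C_H(E),\F_p)$ over the non-trivial elementary abelian $p$-subgroups $E$ has finite kernel and cokernel. If $H$ is pro-$p$ and its finite subgroups are cyclic, this says that
\begin{equation}\label{eqn:Henn}
H^i(H,\F_p)\simeq\prod_{(E)}H^i(N_H(E),\F_p)\quad\text{for }i\gg0,
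\end{equation}
where $(E)$ runs over the conjugacy classes of subgroups of order $p$.

\begin{prop}\label{prop:induction}
The space $\Q\otimes G_0(\Lambda[1/p])$ is spanned by modules induced from finite cyclic subgroups of $G$.
\end{prop}

\begin{proof}
We use induction on $\dim G$. By Artin's induction theorem for $G/U$ and the projection formula, we may assume that $G/U$ is cyclic. This settles dimension $0$. Now all finite subgroups are cyclic, the Sylow pro-$p$-subgroup $G_p$ is normal, and $\Delta$ is central because $[G,\Delta]\subseteq U\cap\Delta=1$.

Let $\cO'$ be the ring of integers of a simple factor of $F[\Delta]$. For closed subgroups $H\supseteq\Delta$ put $\Lambda'(H):=\cO'\otimes_{\cO[\Delta]}\Lambda(H)$. Its radical is generated by the maximal ideal of $\cO'$ and the elements $h-1$ with $h\in H\cap G_p$. It suffices to treat $M[1/p]$, where $M$ is a finitely generated $\Lambda'(G)$-module without $p$-torsion.

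Put $\bar G=G/\Delta$. Let $N_1,\dots,N_s\leq G$ be the preimages of the normalizers of representatives of the conjugacy classes of subgroups of order $p$ in $\bar G$. A finite subgroup of $G$ with open normalizer lies in $\Delta$, so $\dim N_j<\dim G$. Consider the augmentation
\[
\mathcal C:=\Bigl[\,\bigoplus_j\Z_p[[G/N_j]]\longrightarrow\Z_p\Bigr].
\]
By \eqref{eqn:Henn} and Shapiro's lemma, $\Ext^i(\mathcal C,\F_p)=0$ over the Sylow subgroup of $\bar G$ for $i\gg0$. Hence $\mathcal C$ is a perfect complex over $\Z_p[[\bar G]]$.

We now work with compact modules and completed tensor products. The functor $-\widehat\otimes_{\Z_p}M$ is exact, and it takes $\Z_p[[\bar G]]$ to the projective module $\Lambda'(G)\widehat\otimes_{\cO'}M$. Thus the cone of
\[
\bigoplus_j\Ind_{N_j}^GM\longrightarrow M
\]
has finite projective dimension over $\Lambda'(G)$. So this map is bijective on $\Ext^i(-,V)$ for all simple $V$ and $i\gg0$. It therefore induces an isomorphism between the minimal projective resolutions in high degrees. Induction is exact, and by the description of the radicals it preserves minimal projective resolutions. For large $i$ we obtain
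\[
M_0\simeq\bigoplus_j\Ind_{N_j}^GM_j,
\]
where $M_0$ and $M_j$ are the $i$-th syzygies of $M$ over $\Lambda'(G)$ and $\Lambda'(N_j)$. As $M_0$ is noetherian and induction is exact and faithful, each $M_j$ is finitely generated. The induction hypothesis therefore applies to $M_j[1/p]$.

Finally, $[M]-(-1)^i[M_0]$ is a combination of finitely generated projective $\Lambda'(G)$-modules. Let $C$ be the preimage of a complement of the Sylow subgroup of $\bar G$. Then $\Lambda'(C)\to\Lambda'(G)$ is bijective modulo radicals. So these projectives are induced from the finite cyclic group $C$.
\end{proof}

\section{The support of characters}\label{sec:support}

\subsection{Inner automorphisms}

\begin{lemma}\label{lem:inner}
Let $B$ be a simple artinian $\kappa$-algebra and let $g\in B$ with $g^m=1$, $m\in\kappa^\times$ and $\tr_B(g)\neq0$. Let $S\subseteq B$ be a semisimple artinian subalgebra that is stable under $\sigma:a\mapsto gag^{-1}$. Then $\sigma$ preserves some simple factor of $S$ and is inner on it.
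\end{lemma}

\begin{proof}
Put $S'=\kappa'\otimes_\kappa S$. The skew group ring $D=\bigoplus_{i=0}^{m-1}S'g^i$ is semisimple. It maps to $B'$, so $\rho$ is defined on its idempotents. We have
\[
\tr_B(g)=\sum_z\sum_\zeta\rho(ze_\zeta)\zeta,
\]
where $z$ runs over the primitive central idempotents of $D$. For idempotents $e\in Dz$, the number $\rho(e)$ is proportional to the length of $De$. Let $\eta\in\mu_m$ act on $D$ by fixing $S'$ and sending $g$ to $\eta g$. If some $\eta\neq1$ fixes $z$, then $\rho(ze_\zeta)=\rho(ze_{\eta\zeta})$ for all $\zeta$, and the inner sum vanishes.

So some $z$ has trivial stabilizer. Then $\sum_\eta\eta^{-1}z^\eta$ is a non-zero central element of $D$ lying in $S'g$. Expanding it in a $\kappa$-basis of $\kappa'$, we find $0\neq s\in S$ with $as=s\sigma(a)$ for all $a\in S$. We may assume that $s$ lies in one simple factor. This factor equals $Ss=sS$, so $s$ is a unit in it, and the claim follows.
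\end{proof}

We recall some facts from \cite[Chapter II]{LvO}. A positive or complete filtration with noetherian graded ring is Zariskian. For such a filtration, good filtrations on modules induce good filtrations on submodules, and any two good filtrations agree up to a bounded shift. The next lemma extends the argument of \cite[\S2.1]{AB} to graded rings with zero divisors.

\begin{lemma}\label{lem:symbol}
Let $E$ be a prime noetherian ring with an increasing Zariskian filtration $(E_j)$. Let $\sigma$ be a filtered automorphism that is inner on $Q(E)$. If $a\in E_i$ has central image in $\gr E$, then the image of $z:=\sigma(a)-a$ in $\gr_iE$ is nilpotent.
\end{lemma}

\begin{proof}
Choose $s\in Q(E)^\times$ with $bs=s\sigma(b)$ for all $b$. Then $I:=\{x\in E\mid xs\in E\}$ is a two-sided ideal containing a regular element. The left module $I$ has the good filtrations $I_j=I\cap E_j$ and $I'_j=\{x\in I\mid xs\in E_j\}$. So $I_{j-c}\subseteq I'_j\subseteq I_{j+c}$ for some $c$.

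For $x\in I$ put $\partial(x)=\sigma(a)x-xa$. As $\partial(x)s=[\sigma(a),xs]$, we have $\partial(I'_j)\subseteq I'_{j+i-1}$. Hence $\partial^n(I_j)\subseteq I_{j+ni-1}$ for $n=2c+1$. On $\gr I\subseteq\gr E$, the map $\partial$ induces multiplication by the image of $z$. Thus $z^nI_j\subseteq I_{j+ni-1}$, and $z^{nl}I_j\subseteq I_{j+nli-l}$ for all $l$.

Right multiplication by a regular element of $I$ embeds $E$ into $I$. Comparing good filtrations again gives $z^{nl}\in E_{nli-l+c'}$ with $c'$ independent of $l$. Now take $l>c'$.
\end{proof}

\subsection{A finiteness theorem}
Let $g\in G$ have finite order. Put $\sigma=\Ad(g)$ and $\fm=(\sigma-1)\fg$, and let $\fn_g$ be the Lie subalgebra generated by $\fm$. It is an ideal, because $\fg=\fg^\sigma\oplus\fm$ and $[\fg^\sigma,\fm]\subseteq\fm$. Put $N_g:=\{u\in U\mid\log u\in\fn_g\}$. Then $g$ acts trivially on the uniform group $U/N_g$.

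\begin{theorem}\label{thm:support}
Let $\fp$ be any prime of $R$, let $\fP$ lie above $\fp$, and suppose that $\chi_\fP(g)\neq0$. After replacing $g$ by a conjugate, the following hold.
\begin{enumerate}
\item The image of $\Lambda(N_g)$ in $R/\fp$ is a finitely generated $\cO$-module.
\item If $p\in\fp$ or if $\fn_g$ is solvable, then $\fn_g\subseteq\Lie(\fp^\dagger)$.
\end{enumerate}
In particular, the primes above $\fp=0$ are balanced.
\end{theorem}

\begin{proof}
By \eqref{eqn:additive}, the element $g$ has non-zero trace in some simple factor of the semisimple ring $S\ast\langle g\rangle$. This factor belongs to a prime of $\Lambda(U\langle g\rangle)$ above a conjugate of $\fp$. So we may assume that $G=U\langle g\rangle$, and then $\fn:=\fn_g$ is $G$-stable. It suffices to find an open subgroup $N$ of $N_g$ such that the image of $\Lambda(N)$ in $\Lambda/\fP$ is finitely generated over $\cO$, and such that $N$ maps to $1$ in the situation of (2).

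\emph{The case $p\notin\fP$.} We use the following results of Schneider and Teitelbaum \cite[\S\S2--5]{ST}. The locally analytic distribution algebra $D(G,F)$ contains $\fg$, has $F[G]$ as a dense subalgebra, and is faithfully flat over $\Lambda[1/p]$. It is an inverse limit of noetherian Banach algebras $D_r$ that are flat over it. A finitely presented module is the limit of its base changes to the $D_r$. One-sided ideals of noetherian Banach algebras are closed. By the involution $h\mapsto h^{-1}$, all this holds on both sides.

Thus $D_r\fP\neq D_r$ for some $r$. By density, $D_r\fP=\fP D_r$ is a two-sided ideal. By flatness, regular elements of $\Lambda/\fP$ are regular in $D_r/D_r\fP$. They remain regular in the quotient $\cD$ of this ring by a minimal prime \cite[4.1.3]{MR}. So $B_\fP$ embeds into $Q(\cD)$, and $\tr_{Q(\cD)}(g)\neq0$.

Let $E\subseteq\cD$ be the $F$-algebra generated by $\fn$. If $I,J$ are $G$-stable ideals of $E$ with $IJ=0$, then $I\cD J=0$ by density, so $I=0$ or $J=0$. Hence $E$ is semiprime and $G$ permutes its minimal primes transitively.

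The elements $x\in\cD$ with $tx=0$ for some regular $t\in E$ form a right ideal. It is killed by a single $t$, closed, and stable under left multiplication by $G$. So it is a two-sided ideal, and it is zero because $\cD$ is prime. Therefore $Q(E)\subseteq Q(\cD)$.

By Lemma \ref{lem:inner}, $\sigma$ is inner on $Q(E/\fq)$ for some minimal prime $\fq$. Filter $E/\fq$ by the degree in $\fn$. By Lemma \ref{lem:symbol}, the elements of $\fm$ have nilpotent image in $\gr_1(E/\fq)$. The nilradical of a commutative $\Q$-algebra is stable under derivations. So the elements of $\fn$ with this property form an ideal, which must be all of $\fn$. Hence $E/\fq$, and with it $E$, is finite-dimensional.

If $\fn$ is solvable, then $E/\fq$ is a field by Lie's theorem, and the inner automorphism $\sigma$ is trivial. Then $\fm$ and $\fn$ map to zero in $E/\fq$, and so $\fn$ maps to zero in $E$. For $x\in\fn$ near $0$, the image of $\exp(x)\in G$ in $\cD$ is $\sum x^i/i!$, which lies in $E$. Both claims follow.

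\emph{The case $p\in\fP$.} Let $V$ be the intersection of all open subgroups of $G$ whose index is at most the length of $B_\fP$. It is open and normal. Choose a $\sigma$-stable lattice $\cM\subseteq\fm$. As $g$ has order prime to $p$, we have $(\sigma-1)\cM=\cM$. Put $\cN=\sum_{v\in V}\Ad(v)\cM$. It spans an ideal of $\fg$, so it is a lattice in $\fn$. For large $a$, the lattice $\cL=\cN+p^a\log U$ satisfies $\cL\cap\fn=\cN$. Both lattices are stable under $V\langle g\rangle$.

Choose an open normal uniform subgroup $U'$ of $G$ inside $V$ that acts trivially on $\cL/p\cL$. Multiplying $\cM$, $\cN$ and $\cL$ by a power of $p$, we may assume that $\cL\subseteq\log U'$ and $[\cL,\cL]\subseteq p^2\cL$. For $n\geq0$ put $\cL_n=\cN+p^n\cL$. Since $\cL\cap\fn=\cN$, we have $[\cL_n,\cL_n]\subseteq p^2\cL_n$, and $U'$ acts trivially on $\cL_n/p\cL_n$. So $W_n:=\exp\cL_n$ is an open normal uniform subgroup of $U'$.

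The ring $Q(\Lambda(U')/(\fP\cap\Lambda(U')))$ embeds into $B_\fP$. So the number of its simple factors is at most the length of $B_\fP$, and $V$ preserves each of them. Lemma \ref{lem:inner} now gives a $V\langle g\rangle$-stable minimal prime $\fq$ over $\fP\cap\Lambda(U')$ such that $\sigma$ is inner on $Q(E)$, where $E=\Lambda(U')/\fq$.

Filter $E$ by the powers of $J_n:=(W_n-1)E$. The graded ring is a finite module over the image of the symmetric algebra of $k\otimes\cL_n/p\cL_n$, and this image is central. By Lemma \ref{lem:symbol}, the image of $\cM$ consists of nilpotent elements. Conjugating by $V$, the same is true for $\cN$. So the graded ring is finite over the subalgebra generated by the classes of the elements
\[
w^{p^n}-1=(w-1)^{p^n}\in J_0^{p^n},\qquad w\in W_0.
\]
By completeness there is a constant $c_n$ such that
\begin{equation}\label{eqn:small}
J_n^{\,j+c_n}\subseteq J_0^{\,p^nj}\quad\text{for all }j\geq0.
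\end{equation}

We claim that the two-sided ideal $(\exp\cN-1)E$ is zero. Otherwise it contains a regular element $x$, which lies in every $J_n$. For a finitely generated $E$-module $M$, the function $h_M(t)=\dim_kM/J_0^tM$ is eventually a polynomial. Write $h_E(t)\sim\alpha t^\delta$ with $\alpha>0$. As $Ex\simeq E$, additivity of multiplicities gives $h_{E/Ex}(t)\leq\beta t^{\delta-1}$ for some $\beta$. The module $E/Ex^l$ is filtered by $l$ copies of $E/Ex$. For $t=p^nj$ and $l=j+c_n$, \eqref{eqn:small} therefore gives
\[
h_E(t)=h_{E/Ex^l}(t)\leq(j+c_n)\beta t^{\delta-1}.
\]
Letting $j\to\infty$ we get $\alpha p^n\leq\beta$ for all $n$, which is absurd. This proves the claim.

Finally, choose an open subgroup $N\subseteq\exp\cN$ that is normal in $G$. Then $N-1$ lies in every conjugate of $\fq$, and hence in $\fP$.
\end{proof}

\subsection{Localizable primes}
For augmentation ideals, the following is part of Ardakov's theorem \cite{Ardakov}.

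\begin{prop}\label{prop:nilpotent}
Let $\fp$ be localizable with $p\notin\fp$. Let $N\leq U$ be a closed subgroup such that the image of $\Lambda(N)$ in $R/\fp$ is finitely generated over $\cO$. Then $\fn=\Lie(N)$ is nilpotent.
\end{prop}

\begin{proof}
Suppose not. The hypothesis passes to closed subgroups. So we may assume that $\fn$ is either non-zero and semisimple, or solvable and not nilpotent.

In the second case $\fn':=[\fn,\fn]$ is nilpotent. So $\fn$ has a non-zero weight $\lambda$ on $\fn'/[\fn',\fn']$ over some finite extension $F'/F$. Thus $F'\otimes\fn$ has a quotient whose derived algebra is a line of weight $\lambda$, and this quotient maps onto the non-abelian Lie algebra of dimension $2$. We obtain a two-dimensional representation $Y$ over $F'$ with a trivial subrepresentation, with quotient of weight $-\lambda$, and with $\fn'Y\neq0$. Shrinking $N$, we may regard $Y$ as a representation of $N$ with a non-zero fixed vector.

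In both cases put $E=\Lambda(N)[1/p]$. Its finite-dimensional modules are the continuous representations of $N$. Call a finitely generated $E$-module $M$ \emph{null} if $R_\fp\otimes_EM=0$. By flatness, subquotients of null modules are null. By Nakayama's lemma, $M$ is null if and only if $S\otimes_EM=0$. The factor $Q(R/\fp)$ of $S$ is killed by an ideal of finite codimension in $E$. Hence some finite-dimensional simple $E$-module $W$ is not null.

Let $\fq_1,\dots,\fq_s$ be the right annihilators of the composition factors of the $(S,E)$-bimodule $S$. They are prime. The $E/\fq_i$-torsion of the $i$-th factor is a sub-bimodule killed by one regular element, so it is zero. Having finite length over $S$, the factor is therefore a right $Q(E/\fq_i)$-module. Consequently,
\begin{equation}\label{eqn:null}
M\text{ is null if }Q(E/\fq_i)\otimes_EM=0\text{ for all }i.
\end{equation}
We reach a contradiction by constructing a null module with subquotient $W$.

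In the solvable case take $M=W\otimes_F\mathrm{Sym}^n_{F'}Y$, which contains $W$. Its simple quotients are killed by $\fn'$. So they are quotients of $W\otimes_FF'(-n\lambda)$. Choose $x\in\fn$ with $\lambda(x)\neq0$. For large $n$, the eigenvalues of $x$ on this module avoid those on every finite-dimensional $E/\fq_i$. So $M=\fq_iM$ for these $i$. For the other $i$, the annihilator of $M$ is not contained in $\fq_i$. Thus $M$ is null by \eqref{eqn:null}.

In the semisimple case let $I$ be the intersection of the annihilator of $W$ with all $\fq_i$ of finite codimension. Finite-dimensional $E$-modules are semisimple by Weyl's theorem, so $I=I^2$. Let $\fq$ run over $0$ and the $\fq_i$ of infinite codimension. For each $\fq$, the ideal $I$ contains an element that is regular modulo $\fq$. In an artinian $F$-algebra, if $u$ is a unit then so is $b+\xi u$ for all but finitely many $\xi\in F$. So a suitable linear combination $a\in I$ is regular modulo all these $\fq$.

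Put $M=I/Ea^2$. Then $M=\fq_iM$ if $\fq_i$ has finite codimension. For the other primes we have an exact sequence
\[
Q(E/\fq)\otimes_E\frac{\fq\cap I}{\fq I}\longrightarrow Q(E/\fq)\otimes_EM\longrightarrow Q(E/\fq)\otimes_EE/Ea^2=0.
\]
The first term vanishes, since $(\fq\cap I)/\fq I$ is a finitely generated right $E/I$-module and so is finite-dimensional. Thus $M$ is null. But $M$ contains $Ea/Ea^2\simeq E/Ea$, which maps onto $W$.
\end{proof}

\begin{corollary}\label{cor:support}
Let $\fp$ be localizable, let $U\leq G_1\leq G$, and let $\fP$ be a prime of $\Lambda(G_1)$ above $\fp$. If $\chi_\fP(g)\neq0$, then some $G_1$-conjugate of $g$ is a tame inertia element of $\fp$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:support} to $G_1$. If $p\notin\fp$, then part (1) and Proposition \ref{prop:nilpotent} show that $\fn_g$ is nilpotent. So part (2) applies in every case.
\end{proof}

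\section{Generalizations of Swan's theorem}\label{sec:swan}

\subsection{Semilocal localizations}
If $A=T^{-1}\Lambda$ is semilocal, its simple quotients are the rings $B_\fP$ for a finite set $\mathrm{Max}(A)$ of primes $\fP$ of $\Lambda$ that are disjoint from $T$.

\begin{theorem}\label{thm:general}
Let $G$ be a compact $p$-adic Lie group and let $A$ be a semilocal localization of $\Lambda(G)$.
\begin{enumerate}
\item Finitely generated projective $A$-modules $P$ and $P'$ are isomorphic if and only if $P[1/p]\simeq P'[1/p]$.
\item If every $\fP\in\mathrm{Max}(A)$ is balanced, then Swan's theorem holds for $A$. This is always the case if all torsion elements of $G$ lie in $\Delta$.
\item Suppose that $p$ is a unit of $A$ or lies in its radical, as it does for every $\Lambda_\fp(G)$. If Swan's theorem holds for $A$, then every $\fP\in\mathrm{Max}(A)$ is balanced.
\end{enumerate}
\end{theorem}

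\begin{proof}
Write $P=T^{-1}M$ and $P'=T^{-1}M'$, and put $x=[M]-[M']\in G_0(\Lambda)$. Finitely generated projective modules are determined modulo the radical. So by Proposition \ref{prop:rank}(1), $P\simeq P'$ if and only if $r_\fP(x)=0$ for all $\fP\in\mathrm{Max}(A)$.

These $r_\fP$ vanish on $T$-torsion modules and on $p$-torsion modules. So they factor through $G_0(A[1/p])$, which proves (1).

For (2), suppose that $x$ maps to zero in $K_0(\cQ)$. By Proposition \ref{prop:induction} we may write $x=\sum a_i[\Ind_{C_i}^GV_i]$ in $\Q\otimes G_0(\Lambda[1/p])$, with the $C_i$ finite and cyclic. Put
\[
y:=\sum_i\frac{a_i}{[C_i:C_i\cap\Delta]}\,[\Ind_{C_i\cap\Delta}^GV_i].
\]
By Proposition \ref{prop:rank}(3), $r_\fP(x)=r_\fP(y)$ for every balanced $\fP$. The primes above $0$ are balanced by Theorem \ref{thm:support}. So $y$ maps to zero in $\Q\otimes K_0(\cQ)$.

Now $y$ is induced from $\Delta$. Hence $y=\sum b_\omega[\Ind_\Delta^GV_\omega]$, where the $V_\omega$ represent the $G$-orbits $\omega$ of simple $F[\Delta]$-modules. These orbits give orthogonal central idempotents $e_\omega$ of $\cQ$, and $\cQ\otimes_{F[\Delta]}V_\omega$ is a non-zero module over $e_\omega\cQ$. So all $b_\omega$ vanish and $y=0$. Thus $r_\fP(x)=0$ for all balanced $\fP$, which proves (2).

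For (3), let $\fP\in\mathrm{Max}(A)$ and suppose that $\chi_\fP(g)\neq0$ with $g\notin\Delta$. Put $C=\langle g\rangle$ and $C_0=C\cap\Delta$. By the assumption on $A$ we have $|C|\in A^\times$. The product of $\chi_\fP|_C$ with the indicator function of $C\setminus C_0$ is a non-zero rational combination of characters of $F[C]$-modules. So it pairs non-trivially with $\psi_V$ for some $\cO[C]$-lattice $V$. The modules
\[
M=(\Ind_C^GV)^{[C:C_0]},\qquad M'=\Ind_{C_0}^GV
\]
become projective over $A$. For every prime $\fP'$ we have
\[
r_{\fP'}(M)-r_{\fP'}(M')=\frac1{|C_0|}\sum_{h\in C\setminus C_0}\chi_{\fP'}(h^{-1})\psi_V(h).
\]
This is zero for $\fP'$ above $0$ and non-zero for $\fP'=\fP$. So $M$ and $M'$ become isomorphic over $\cQ$ but not over $A$.
\end{proof}

\begin{remark}
Projective modules over a semilocal ring cancel. So Swan's theorem holds for $A$ if and only if $K_0(A)\to K_0(\cQ)$ is injective, that is, if and only if $K_1(\cQ)\to K_0(A,\cQ)$ is surjective. The results of this section therefore also extend \cite[Corollary 2.14]{Nickel}.
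\end{remark}

\subsection{Tame inertia}

\begin{theorem}\label{thm:inertia}
Let $G$ be a compact $p$-adic Lie group and let $\fp$ be a localizable prime of $\Lambda(U)$. If all tame inertia elements of $\fp$ lie in $\Delta$, then Swan's theorem holds for $\Lambda_\fp(G)$. The converse holds if $U/\fp^\dagger$ is torsionfree, and in particular if $p\in\fp$.
\end{theorem}

\begin{proof}
The first claim follows from Corollary \ref{cor:support} and Theorem \ref{thm:general}(2). The torsion elements of the powerful group $U/\fp^\dagger$ form a finite normal $p$-subgroup \cite[Theorem 4.20]{DDMS}. Its augmentation ideal is nilpotent modulo $p$. So this subgroup is trivial if $p\in\fp$.

Now assume that $U/\fp^\dagger$ is torsionfree. Let $G_1$ be the stabilizer of $\fp$, and let $H/\fp^\dagger$ be the largest finite normal subgroup of $G_1/\fp^\dagger$. Then $H\cap U=\fp^\dagger$. If $g$ is a tame inertia element, then $N_g\subseteq\fp^\dagger$. So $g$ acts trivially on $U/\fp^\dagger$, and therefore $g\in H$.

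Let $\epsilon\in S$ be the identity of the factor $Q(R/\fp)$ and put $r=[G:G_1]$. The idempotents $\epsilon_x=x\epsilon x^{-1}$, $x\in G/G_1$, are orthogonal with sum $1$. Hence $\Sigma\simeq M_r(\epsilon\Sigma\epsilon)$. The ring $\epsilon\Sigma\epsilon=S\epsilon\ast(G_1/U)$ has the non-zero quotient $S\epsilon\ast(G_1/HU)$, in which $H$ maps to $1$. Choose a simple quotient $B_1$ of the latter. Then $B_1$ and $M_r(B_1)$ belong to primes $\fP_1$ of $\Lambda(G_1)$ and $\fP$ of $\Lambda$ above $\fp$. By Corollary \ref{cor:support}, $\chi_{\fP_1}$ agrees with the indicator function of $H$ on elements of finite order invertible in $\kappa$.

Let $g$ be a tame inertia element. We apply \eqref{eqn:additive} to the sums of the $\epsilon_x$ over the $\langle g\rangle$-orbits. Consider an orbit of length $l>1$, and let $\eta$ be a primitive $l$-th root of unity. On the corresponding corner, conjugation by $\sum_{i=0}^{l-1}\eta^i\epsilon_{g^ix}$ multiplies $g$ by $\eta$. So this orbit contributes $0$. Therefore
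\[
\chi_\fP(g)=\frac1r\,\#\{x\in G/G_1\mid x^{-1}gx\in H\}>0.
\]
If Swan's theorem holds, Theorem \ref{thm:general}(3) gives $g\in\Delta$.
\end{proof}

\begin{remark}
The hypothesis in the converse cannot be dropped. In the example of the introduction, let $p$ be odd, $\cO=\Z_p$ and $\fp=(1+\gamma+\dots+\gamma^{p-1})$. Then $s$ is a tame inertia element. But $\Sigma=\Q_p(\zeta_p)\ast\langle s\rangle$ is simple, so Swan's theorem holds. Such primes are decided by Theorem \ref{thm:general}.
\end{remark}

\begin{corollary}\label{cor:ore}
Let $H$ be a closed normal subgroup of $G$, let $N=\{u\in U\mid\log u\in\Lie(H)\}$, and let $\fp$ be the kernel of $R\to k[[U/N]]$. Swan's theorem holds for $\Lambda_\fp(G)$ if and only if every element of finite order prime to $p$ that acts trivially on $\Lie(G/H)$ lies in $\Delta$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:inertia} with $\fp^\dagger=N$.
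\end{proof}

Taking $H=1$, we see that Swan's theorem always holds at $\fp=(\pi)$. If $H=G$, then $\Lambda_\fp(G)=\Lambda(G)$. If $G/H\simeq\Z_p$, then $\Lambda_\fp(G)$ is the localization at the canonical Ore set of \cite{CFKSV}. In these two cases Swan's theorem holds if and only if $G/\Delta$ is pro-$p$.

\begin{corollary}\label{cor:all}
Let $\fn$ be the largest nilpotent ideal of $\fg$. The following are equivalent.
\begin{enumerate}
\item Swan's theorem holds for $\Lambda_\fp(G)$ for every localizable prime $\fp$.
\item The group $G/\Delta$ is pro-$p$, and every torsion element that acts trivially on $\fg/\fn$ lies in $\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (2), and let $g$ be a tame inertia element of a localizable prime $\fp$. If $p\in\fp$, then $g\in\Delta$ by the first condition. Otherwise $\Lie(\fp^\dagger)\subseteq\fn$ by Proposition \ref{prop:nilpotent}, and $g\in\Delta$ by the second. So Theorem \ref{thm:inertia} gives (1).

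Conversely, apply Theorem \ref{thm:inertia} to the maximal ideal of $R$ and to the kernel of $R\to\Lambda(U/N)$, where $N$ corresponds to $\fn$. Both are localizable by \S\ref{subsec:loc}.
\end{proof}

For instance, (2) holds for every open pro-$p$-subgroup of $\mathrm{GL}_n(\Z_p)$, although such a group may have infinitely many torsion elements.

The \emph{grade} of an $R$-module $M$ is the least $i$ with $\Ext^i_R(M,R)\neq0$. The \emph{codimension} of $\fp$ is the grade of $R/\fp$, on either side. For abelian $U$ it is the height. A \emph{reflection} is a torsion element $g$ such that $\Ad(g)-1$ has rank $1$. Reflections play a similar role for polycyclic group rings \cite{Brown}.

\begin{corollary}\label{cor:height}
Swan's theorem holds for $\Lambda_\fp(G)$ for every localizable $\fp$ of codimension $1$ if and only if $G$ contains no reflection.
\end{corollary}

\begin{proof}
The module $R/\fp$ is a quotient of $\Lambda(U/\fp^\dagger)$, which has grade $\dim\fp^\dagger$. So $\dim\fp^\dagger\leq1$, and any tame inertia element outside $\Delta$ is a reflection.

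Conversely, let $g$ be a reflection. Then $N_g\simeq\Z_p$, say with generator $\gamma$, and $\fp=(\gamma-1)R$ has codimension $1$ with $\fp^\dagger=N_g$. By Theorem \ref{thm:inertia} it suffices to show that $\fp$ is localizable. We have $\fa=fR=Rf$, where $f$ is the product of the generators of the distinct conjugates of $\fp$. Let $T$ be the set of elements regular modulo $\fa$, and let $x\in M:=R/Rt$ with $t\in T$. As $T$ is stable under conjugation by $f$, each $M/f^nM$ is $T$-torsion. The Artin--Rees property \cite[4.2.6]{MR} gives $Rx\cap f^nM\subseteq fRx$ for some $n$. So $t'x=fax$ for some $t'\in T$ and $a\in R$, and $t'-fa\in T$ kills $x$. This is the left Ore condition, and the right one follows by symmetry.
\end{proof}

\section{Iwasawa theory of local and global fields}\label{sec:arith}

We take $\cO=\Z_p$ and let $G$ be the Galois group of a $p$-adic Lie extension $L_\infty/K$. A subscript $\fp$ denotes base change to $\Lambda_\fp(G)$.

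In the \emph{local case}, $K/\Q_p$ has finite degree $n$ and $\mathcal G$ is the absolute Galois group of $K$. We put $\Pi=\Lambda^n$.

In the \emph{global case}, $K$ is a number field, $p$ is odd, and $L_\infty$ contains the cyclotomic $\Z_p$-extension. We assume that $L_\infty/K$ is unramified outside a finite set of places containing those above $p$ and $\infty$. We let $\mathcal G$ be the Galois group of the maximal extension of $K$ unramified outside this set. We put
\[
\Pi=\Lambda^{r_2}\oplus\bigoplus_{v\text{ real}}\Lambda(1-c_v),
\]
where $r_2$ is the number of complex places and $c_v$ is a complex conjugation at $v$.

In both cases let $X$ be the maximal abelian pro-$p$-quotient of the kernel of $\mathcal G\to G$. We recall a standard construction (compare \cite{Jannsen}; the facts from Galois cohomology are in \cite{NSW}). As $\mathrm{cd}_p\,\mathcal G\leq2$, the $\Lambda(\mathcal G)$-module $\Z_p$ has a projective resolution of length $2$. Base change to $\Lambda$ and remove a contractible summand. This gives a complex of projective $\Lambda$-modules
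\[
C_2\longrightarrow C_1\longrightarrow C_0
\]
with $\Hom(C_i,V)=H^i(\mathcal G,V)$ for simple $V$. So the $C_i$ are finitely generated. The homology is $0$, $X$, $\Z_p$. The vanishing in degree $2$ follows from local duality in the local case, and from the weak Leopoldt theorem for cyclotomic $\Z_p$-extensions in the global case. The maps $\dim\Hom(-,V)$ separate the elements of $K_0(\Lambda)$. So Tate's Euler characteristic formulae give
\begin{equation}\label{eqn:Euler}
[C_1]-[C_0]-[C_2]=[\Pi]\quad\text{in }K_0(\Lambda).
\end{equation}

The following is an analogue of \cite[Theorems 4.3 and 5.4]{Nickel} in arbitrary dimension. Only its second part needs Swan's theorem.

\begin{theorem}
Let $\fp$ be localizable.
\begin{enumerate}
\item In the local case, suppose that $R/\fp$ is not finitely generated over $\Z_p$. Let $U^1(L_\infty)$ be the inverse limit of the principal units. Then $U^1(L_\infty)_\fp\simeq X_\fp\simeq\Lambda_\fp(G)^n$.
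\item In the global case, suppose that $G$ has no reflection and that $\fp$ has codimension $1$ with $p\notin\fp$. Then $X_\fp\simeq(X_{\mathrm{tor}})_\fp\oplus\Pi_\fp$, where $X_{\mathrm{tor}}$ is the $R$-torsion submodule of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), modules that are finitely generated over $\Z_p$ vanish at $\fp$ by Nakayama's lemma. This applies to $\Z_p$, and by class field theory to $X/U^1(L_\infty)$. It also applies to the cokernel of $\Hom(C_1,\Lambda)\to\Hom(C_2,\Lambda)$, which by local duality is the Pontryagin dual of $\mu_{p^\infty}(L_\infty)$. Hence $(C_1)_\fp\simeq X_\fp\oplus(C_0\oplus C_2)_\fp$. We conclude by \eqref{eqn:Euler} and cancellation.

In (2), the module $M=X/X_{\mathrm{tor}}$ embeds into a free $R$-module. By the Auslander condition, $\Ext^i_R(M,R)$ has grade at least $2$ for $i\geq1$. Any finitely generated module $Z$ of grade at least $2$ vanishes at $\fp$. Otherwise $R/\fp'$ would embed into a power of $Z/\fp'Z$ for some conjugate $\fp'$ of $\fp$. The same holds for right modules. As $R$ has finite global dimension, $M_\fp$ is therefore projective over $R_\fp$. Since $[G:U]$ is invertible, it is projective over $\Lambda_\fp(G)$. By \eqref{eqn:Euler} we have $\cQ\otimes M\simeq\cQ\otimes\Pi$, and Corollary \ref{cor:height} gives $M_\fp\simeq\Pi_\fp$.
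\end{proof}

\end{document}
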